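\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{warning}[theorem]{Notational Warning}
\numberwithin{equation}{section}

\begin{document}

\title[Orthogonal lci Schubert varieties]{Which orthogonal Schubert varieties are local complete intersections?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the classification of local complete intersection (lci) Schubert varieties from $\mathrm{GL}_n$ to the orthogonal groups. In types A, B, and D, the lci Schubert varieties are exactly those built from flag varieties by taking Cartier Schubert divisors and forming bundles over projective spaces. This gives a polynomial time test. We deduce that in type B the lci property is characterized by finitely many signed patterns. In type D we show that it has no characterization by pattern avoidance.
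\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our goal is to classify the Schubert varieties for the orthogonal groups that are local complete intersections.

Let $G$ be a complex semisimple group with Borel subgroup $B$. Each element $w$ of the Weyl group indexes a {\bf Schubert variety} $X_w=\overline{BwB/B}$ in the flag variety $G/B$. It is a {\bf local complete intersection} ({\bf lci}) if its ideal is locally generated by a regular sequence. \'Ulfarsson and Woo \cite[Theorem 1.1]{UW} proved that in type A this happens exactly when the permutation $w$ avoids the six patterns
\begin{equation}\label{eq:six}
53241,\quad 52341,\quad 52431,\quad 35142,\quad 42513,\quad 351624.
\end{equation}
In \cite[Section 7]{UW} they asked for a classification in the other types, preferably by the root subsystem patterns of Billey and Postnikov \cite{BP}. They also hoped for a structure theorem comparable to Ryan's description of smooth Schubert varieties as iterated bundles \cite{Ryan}.

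We prove a structure theorem that covers types A, B, and D. Call $X_w$ a {\bf projective extension} of $X_u$ if, for some proper parabolic subgroup $P\supseteq B$, the map $G/B\to G/P$ makes $X_w$ or $X_{w^{-1}}$ a locally trivial bundle over a projective space (possibly a point) with fibre $X_u\subseteq P/B$.

\begin{theorem}\label{thm:main}
Suppose every simple factor of $G$ has type A, B, or D. The following are equivalent.
\begin{enumerate}
\item $X_w$ is lci.
\item $X_w$ is $G/B$, or a Cartier divisor in an lci Schubert variety, or a projective extension of an lci Schubert variety.
\item There is a sequence of Schubert varieties, beginning with $X_w$ and ending with $P/B$ for some parabolic $P\subseteq G$, in which one of any two consecutive terms is a Cartier divisor in the other.
\end{enumerate}
\end{theorem}

Condition (2) is a recursion on rank and codimension. Its steps can be read off from $w$, and it decides in polynomial time whether $X_w$ is lci. The question about patterns has different answers for the odd and the even orthogonal groups.

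\begin{theorem}\label{thm:patterns}
\leavevmode
\begin{enumerate}
\item In type B, $X_w$ is lci if and only if every signed pattern of $w$ with at most nine letters indexes an lci Schubert variety.
\item In type $D_5$, there is an lci $X_w$ for which $w$ contains $53241$ in the sense of Billey and Postnikov, and another for which $w$ contains a non-lci signed pattern of type $D_4$. Hence neither kind of pattern avoidance characterizes the lci property in type D.
\end{enumerate}
\end{theorem}

We do not settle the problem for all simple groups: type C and the exceptional types are not treated here.

The proof in \cite{UW} finds explicit equations. We use instead that the normal sheaf of an lci variety is a vector bundle. Following Billey and Braden \cite{BiBr}, we realize patterns inside fixed loci of subgroups of the torus. There the normal bundle splits into eigenbundles, whose degrees on torus invariant curves depend linearly on the curve. When $w$ contains a suitable occurrence of $4231$, these degrees produce a weight that exhibits $X_w$ as a Cartier divisor. Two families of elements are handled by comparison with type A, where we use the results of \cite{UW}. The rest of the proof shows that an lci Schubert variety outside these families is always a Cartier divisor.

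The use of Cartier divisors is modelled on \cite[Section 4.2]{UW}, where an lci Schubert variety of type A is cut out of one defined by inclusions, one equation at a time. Projective extensions are special cases of the bundles that Richmond and Slofstra \cite{RS} use to describe smooth Schubert varieties in all types. Woo and Yong \cite{WY} and Bousquet-M\'elou and Butler \cite{BMB} detected Cartier divisors from Bruhat covers in type A, and Li, Rietsch, and Yang \cite{LRY} did so in general. Earlier work on the lci property also includes that of Hsiao \cite{Hsiao} and of Gao and Yong \cite{GY} on matrix Schubert varieties, and Darayon's thesis \cite{Dar} on minuscule Schubert varieties; see the survey \cite{WYs}.

Section 2 fixes notation, and Section 3 studies the normal bundle. Section 4 proves that our conditions are sufficient and makes the comparisons with type A. Section 5 proves that they are necessary. Section 6 contains the algorithm and the proof of Theorem~\ref{thm:patterns}, and Section 7 lists some questions.

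\section{Definitions}

\subsection{Inversions and divisors}

Let $\Phi$ be the root system of $G$. A positive root $\gamma$ is an {\bf inversion} of $w$ if $w\gamma<0$ and a {\bf coinversion} otherwise. An inversion is a {\bf cover} if $\ell(ws_\gamma)=\ell(w)-1$. In types A and D, the covers are the inversions that are not sums of two inversions.

We use the following standard facts; see \cite{BK,LRY}. Schubert varieties are normal and Cohen--Macaulay. Every line bundle on $X_w$ comes from a weight $\kappa$ and has degree $\langle\kappa,\gamma^\vee\rangle$ on the torus invariant curve from $w$ to $ws_\gamma$. A divisor $\sum n_\gamma X_{ws_\gamma}$, summed over the covers, is Cartier if and only if $n_\gamma=\langle\kappa,\gamma^\vee\rangle$ for some weight $\kappa$. Finally, $X_w$ is Gorenstein if and only if some weight $\lambda$ has $\langle\lambda,\gamma^\vee\rangle=1$ for all covers. We call $\lambda$ a {\bf grading}. Every lci Schubert variety has one, and its covers are then exactly the inversions of degree $1$.

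\subsection{Diagrams}

The {\bf diagram} of a permutation $w\in S_m$ is the set of points $(k,w(k))$ in the cartesian plane. If $E_\bullet$ is the flag fixed by $B$ and $F_\bullet$ lies in the cell of $w$, then $\dim(F_p\cap E_q)$ counts the points in the first $p$ columns and lowest $q$ rows. We write $x\to y$ if $y$ is southeast of $x$, and then $[x,y]$ is the open rectangle with corners $x$ and $y$. The words chain, comparable, predecessor, and successor refer to this partial order. {\bf Transposing} the diagram replaces $w$ by $w^{-1}$.

In types $B_n$ and $D_n$, the flags are the self-orthogonal flags in $\CC^m$, where $m=2n+1$ or $2n$. Then $w$ is a permutation in $S_m$ whose diagram is symmetric about its centre $o$. We write $\bar x=-x$ for the point opposite to $x$. From now on $o$ is not counted as a point of the diagram. A {\bf subdiagram}, or {\bf signed pattern}, is a symmetric subset, and each pair $\pm x$ in it is a {\bf letter}. The top half and the right half of a diagram are diagrams of type A.

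\begin{warning}
In type D we may choose either family of maximal isotropic subspaces for $F_n$, and either for $E_n$. So we may exchange the two middle columns or the two middle rows, and we call all the results diagrams of $w$. These exchanges alter only the relative position of two opposite points.
\end{warning}

We identify the point in column $k$ with the negative of the weight of the $k$th basis vector. The inversions are then the roots $y-x$ with $x\to y$ and $y\ne\bar x$, together with, in type B, the short roots $\bar x$ with $x\to\bar x$. In both cases the coroot is the difference of the endpoints, and we speak of the inversion $x\to y$. It is the same as $\bar y\to\bar x$. The coinversions are the roots that point northeast. In type A a weight is an integer function on the points. In types B and D it is an odd function with all values in $\ZZ$ or all in $\ZZ+\frac12$.

An inversion $x\to y$ is a cover under the following conditions.
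\begin{itemize}
\item[A:] $[x,y]$ contains no point.
\item[B:] $[x,y]$ contains no point, and does not contain $o$ unless $y=\bar x$.
\item[D:] $[x,y]$ contains no point other than $\bar x$ and $\bar y$.
\end{itemize}

Let $\cU$ be the set of points northwest of $o$, and $\cK$ the set of points northeast of $o$. A point $y\in\cK$ is {\bf low} if $t\to y$ for some $t\in\cU$, and {\bf near} if $y\to\bar t$ for some $t\in\cU$.

A diagram is {\bf standard} if it has no near point and, in type D, some $c\in\cU$ is a successor of all the other points of $\cU$. We then let $\hat w\in S_m$ be the permutation that agrees with the diagram in the top $n$ rows and is decreasing in the remaining rows. A diagram is {\bf thin} if $\cU$ consists of one point $t$. We then let $\pi(w)\in S_{n+1}$ be the permutation with diagram $\cK\cup\{t,\bar t\}$.

\section{Normal bundles of lci Schubert varieties}

Throughout this section $X_w$ is lci. Put $Y=w^{-1}X_w$, and let $\cN$ be its normal bundle. For each inversion $\gamma$, the variety $Y$ contains the invariant curve $C_\gamma$ from the base point to $s_\gamma$. We call $\gamma$ {\bf smooth} if $Y$ is smooth at $s_\gamma$. Covers are smooth by normality. In types A and D, if a smooth inversion $\gamma$ is a sum $\gamma'+\gamma''$ of inversions, then $\gamma'$ is smooth, because $ws_\gamma<ws_{\gamma'}$.

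The trivial bundle $\fg$ on $Y$ has two subbundles: the bundle $\fb'$ of isotropy algebras, and the constant bundle $\fb''$ with fibre $w^{-1}\fb w$. The natural map $\phi\colon\fg\to\cN$ kills both, and it is surjective exactly at the smooth points of $Y$. At the base point, $\cN=\fg/(\fb'+\fb'')$ is the sum of the root spaces $\fg_{-\beta}$ over the coinversions $\beta$.

Let $\Phi'=\Phi\cap\Lambda$, where $\Lambda$ is a lattice generated by roots. The {\bf pattern} $w'$ of $w$ on $\Phi'$ is the element of its Weyl group whose inversions are those of $w$ that lie in $\Phi'$. The subgroup of the torus killed by $\Lambda$ fixes the flag variety $G'/B'\subseteq G/B$ of $\Phi'$ pointwise, and $Y\cap G'/B'$ contains $Y'=w'^{-1}X_{w'}$. So, over $Y'$, the map $\phi$ is a direct sum of maps
\[
\phi^\chi\colon\fg^\chi\to\cN^\chi
\]
indexed by the cosets $\chi$ of $\Lambda$. The rank of $\cN^\chi$ is the number of coinversions in $\chi$.

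\begin{lemma}\label{lem:restrict}
Suppose $\phi^\Lambda$ is surjective at $s_\gamma$ for every cover $\gamma$ of $w'$, as happens when these are all smooth inversions of $w$. Then $X_{w'}$ is lci.
\end{lemma}

\begin{proof}
At a torus fixed point of $Y'$, choose minimal generators of the ideal of $Y$ that are weight vectors. Those with weight outside $\Lambda$ vanish on $G'/B'$. The number of the others is the rank of $\cN^\Lambda$, which is the codimension of $Y'$ in $G'/B'$. By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}, the scheme $Y\cap G'/B'$ cannot be locally disconnected by removing a subset of dimension less than $\dim Y'-1$. By hypothesis this scheme is smooth at every point of $Y'$ of codimension at most one. Hence no other component meets $Y'$. Along $Y'$ the scheme is thus a generically reduced complete intersection, so it equals $Y'$.
\end{proof}

\begin{lemma}\label{lem:pieces}
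Suppose every cover of $w'$ is a smooth inversion of $w$, and let $\chi\ne\Lambda$.
\begin{enumerate}
\item If $\chi$ or $-\chi$ contains no inversion, then $\phi^\chi$ is surjective on $Y'$.
\item Suppose $\chi$ contains exactly one negative root, and that it is the negative of an inversion. If the zero scheme $D$ of $\fb'^\chi\to\fg^\chi/\fb''^\chi$ is smooth, then $Y'$ is smooth along $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\phi^\chi$ is surjective in codimension one. In (1), one of $\fb'^\chi$ and $\fb''^\chi$ contains the other on the open cell, hence everywhere. The quotient of $\fg^\chi$ by the larger one is a bundle of the same rank as $\cN^\chi$, so it maps isomorphically onto $\cN^\chi$.

In (2), $\fb'^\chi$ is a line bundle. The dual of $\cN^\chi$ is the kernel of $(\fg^\chi/\fb''^\chi)^*\to(\fb'^\chi)^*$, since the two are reflexive and agree in codimension one. So $\mathcal O_D$ has finite projective dimension over $\mathcal O_{Y'}$. As $D$ is smooth, so does the residue field of each point of $D$.
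\end{proof}

If $\beta$ is the only coinversion in $\beta+\ZZ\gamma$, let $d_\beta(\gamma)$ be the degree of the corresponding line bundle $\cN^\chi$ on $C_\gamma$. Since line bundles on $Y'$ come from weights, we have:
\begin{itemize}
\item[(L)] If $\beta$ is the only coinversion in $\beta+\Lambda$, then $d_\beta(\gamma)$ is a linear function of $\gamma^\vee$ on the inversions in $\Phi'$.
\end{itemize}
Let $\gamma=\gamma'+\gamma''$, where all three are inversions and long roots. A coinversion $\beta$ {\bf splits} this sum if $\gamma'-\beta$ and $\gamma''+\beta$ are inversions, possibly after exchanging $\gamma'$ and $\gamma''$. Such a $\beta$ is orthogonal to $\gamma$.

\begin{lemma}\label{lem:split}
If $\beta$ splits $\gamma'+\gamma''$, then $d_\beta(\gamma)\ge1$ and $\gamma$ is not smooth. Suppose moreover that $\gamma'$ and $\gamma''$ are smooth. Then, for every coinversion $\beta\perp\gamma$, the degree $d_\beta(\gamma)$ is $1$ if $\beta$ splits the sum and $0$ if it does not. If no coinversion splits the sum, then $\gamma$ is smooth.
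\end{lemma}

\begin{proof}
Let $\eta$ be a long inversion for which $d_\beta(\eta)$ is defined, and let $\chi=\beta+\ZZ\eta$. On $C_\eta$, the quotient $\fg^\chi/(\fb'^\chi+\fb''^\chi)$ is a line bundle. Its degree is $1$ if $\eta-\beta$ is an inversion and $0$ otherwise. This is a lower bound for $d_\beta(\eta)$, attained exactly when $\phi^\chi$ is surjective.

Now let $\Lambda=\ZZ\gamma'+\ZZ\gamma''$. It contains no coinversion, and each other coset contains at most three roots. So a coset containing a coinversion, an inversion, and the negative of an inversion is the coset of a splitting $\beta$. Apply (L) to these cosets and Lemma~\ref{lem:pieces}(1) to the others.
\end{proof}

In a diagram, the sum has the form $x\to u\to x'$. The splitting coinversions are those among the following roots:
\begin{itemize}
\item $\pm(u-u')$, where $u'\in[x,x']$ is not opposite to $x$, $u$, or $x'$;
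\item $\pm(x+x')$, when $\bar u\in[x,x']$;
\item $\pm u$, in type B, when $o\in[x,x']$.
\end{itemize}

\begin{lemma}\label{lem:delete}
In types A and B, every subdiagram is lci. In type D, a subdiagram is lci if it has the following property: whenever two of its points satisfy $u,u'\to\pm x$ for some point $x$ of the diagram, they do so for some point $x$ of the subdiagram.
\end{lemma}

\begin{proof}
We remove the unwanted letters $\pm x$ one at a time, outermost columns first, and check the hypothesis of Lemma~\ref{lem:restrict} each time. Let $u\to u'$ be a cover of the smaller diagram.

Suppose $u'\neq\bar u$. Then $[u,u']$ contains at most one of $\pm x$. In type B this holds because the rectangle misses $o$. In type D we would otherwise have $u,\bar u'\to\pm x$. Then $u$ and $\bar u'$ would be farther out than $x$, hence in the subdiagram, and $u\to u'$ would not be a cover. So $u\to u'$ is a cover of the larger diagram, or a sum of two covers that nothing splits. In either case it is smooth.

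It remains to treat $u\to\bar u$ in type B when $[u,\bar u]$ contains just $\pm x$. The covers of the $B_2$ pattern on $u$ and $x$ are covers of the larger diagram. As no other point lies in $[u,\bar u]$, Lemma~\ref{lem:pieces}(1) applies to every nontrivial coset. The trivial coset has no coinversion except possibly $\pm x$, which is not a root of the smaller diagram.
\end{proof}

\begin{lemma}\label{lem:squares}
In types A and D, a rational function on the set of covers extends to a linear function if it respects all relations $\gamma_1+\gamma_3=\gamma_2+\gamma_4$ among four distinct covers that span a subsystem of type $A_3$. In such a relation, $\gamma_1+\gamma_3$ is a root or $\gamma_1\perp\gamma_3$.
\end{lemma}

\begin{proof}
We must show that the corresponding divisor is $\mathbb Q$-Cartier. Complete intersection local rings of dimension at least four are parafactorial \cite[XI, 3.13]{SGA2}, so it is enough to check this at the generic point of each $X_x$ of codimension at most three.

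The roots labelling the covering relations in the Bruhat interval from $x$ to $w$ span a space of dimension at most three. Indeed, any two maximal chains are joined by changes within intervals of length two, and these changes preserve the span. So the covers $\gamma$ with $x\le ws_\gamma$ are covers of a simply laced pattern of rank at most three. The covers of such a pattern are linearly independent, except for $4231$ and $3412$. Each of these has one relation, of the stated form.
\end{proof}

\section{Sufficiency}

\subsection{The two operations}

\begin{proposition}\label{prop:ops}
If $X_w$ is a Cartier divisor in $X_u$, or a projective extension of $X_u$, then $X_w$ is lci if and only if $X_u$ is.
\end{proposition}

\begin{proof}
The non-lci locus is closed and $B$-stable, so it suffices to test the point $B/B$. A local ring is a complete intersection if and only if its quotient by a nonzerodivisor in the maximal ideal is one. This proves the first case. The second follows from local triviality, since $X_w$ and $X_{w^{-1}}$ are both smooth quotients of $\overline{BwB}$.
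\end{proof}

So (2) and (3) each imply (1) in Theorem~\ref{thm:main}. In a projective extension, the preimages of a $B$-stable flag of linear subspaces of the base are Schubert varieties, each a Cartier divisor in the next. Hence, once we know that (1) implies (2), induction on rank and codimension shows that (1) implies (3).

We will recognize Cartier divisors as follows. Given a coinversion $\beta$ and an inversion $\gamma$, let $\nu(\gamma)$ be $1$ if $\gamma-\beta$ is an inversion, $-1$ if $\gamma+\beta$ is a coinversion, and $0$ otherwise.

\begin{lemma}\label{lem:cartier}
In type A or D, let $\beta$ be a coinversion that is not a sum of two coinversions. Suppose a rational linear function $\kappa$ satisfies $\kappa(\beta)=1$, and $\kappa\ge\nu$ on all inversions with equality on covers. Then $X_w$ is a Cartier divisor in $X_v$, where $v=ws_\beta$.
\end{lemma}

\begin{proof}
The hypothesis on $\beta$ gives $\ell(v)=\ell(w)+1$. Inspecting the rank two subsystems containing $\beta$ shows that each root $\gamma-\nu(\gamma)\beta$ is an inversion of $v$, and that every other inversion of $v$ is $\beta$ or the sum of $\beta$ and one of these roots. So $\kappa\ge0$ on the inversions of $v$, and a multiple of $\kappa$ defines an effective Cartier divisor on $X_v$. This divisor is Cohen--Macaulay, hence connected in codimension one at $B/B$.

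Suppose it has a component other than $X_w$. Then some such component $X_{vs_\delta}$ contains a divisor $X_{ws_\gamma}$ of $X_w$. The root $\gamma$ lies in the plane spanned by the covers $\beta$ and $\delta$ of $v$, and $\kappa$ is positive on every inversion of $v$ in that plane. This contradicts $\kappa(\gamma-\nu(\gamma)\beta)=0$.

So $\kappa$ vanishes on all covers of $v$ except $\beta$. In particular it is integral on the inversions of $v$. These generate the root lattice of a Levi subgroup, so we may take $\kappa$ to be a weight.
\end{proof}

\subsection{Comparisons with type A}

\begin{proposition}\label{prop:standard}
If $w$ has a standard diagram, then $X_w$ is lci if and only if $\hat w$ avoids the patterns \eqref{eq:six}.
\end{proposition}

\begin{proof}
Let $k=\#\cK$. The points of $\cK$ occupy the last $k$ columns. Consider the smooth Schubert varieties
\[
Z=\{F_k\subseteq E_n\}\subseteq G/B,\qquad \hat Z=\{F_k\subseteq E_{m-n}\subseteq F_{m-k}\},
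\]
the second in the flag variety of $\mathrm{GL}_m$. We have $X_w\subseteq Z\subseteq\hat Z$ and $X_{\hat w}\subseteq\hat Z$. The diagrams of $Z$ and $\hat Z$ are obtained from those of $w$ and $\hat w$ by making the top half decreasing. Hence the codimensions of $X_w$ in $Z$ and of $X_{\hat w}$ in $\hat Z$ both equal the number of coinversions of the top half.

We claim that $Z\cap X_{\hat w}=X_w$ as sets. A fixed point $x$ of the left side satisfies the rank inequalities of $w$ in the top half, and by symmetry all of them. In type B this means that $x\le w$.

In type D there is a further condition \cite[Theorem 8.2.8]{BB}. (It applies to either parity of diagram, as one sees by adjoining a letter at the northwest corner.) Suppose a rectangle centred at $o$ is empty for both $x$ and $w$, and that they have equally many points northwest of its northwest corner. Then the numbers of their points in the left half and above the rectangle must have the same parity. The rectangle misses $c$, so all of $\cU(w)$ lies above it. Neither diagram has a point of $\cU$ in the first $k$ columns. In every other column to the left of the rectangle, the point of $w$ lies above it, so the point of $x$ does too. Thus all of $\cU(x)$ lies above the rectangle. Since $\#\cU(x)\equiv\#\cU(w)\pmod 2$, the claim follows.

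So $Z$ meets the Cohen--Macaulay variety $X_{\hat w}$ properly in $\hat Z$, and the intersection is locally cut out of $X_{\hat w}$ by a regular sequence. At $w$, the variety $X_{\hat w}$ is smooth, and its normal directions in $\hat Z$ are the coinversions of the top half. The tangent space of $Z$ maps onto these. The intersection is therefore generically reduced, and so equals $X_w$ as a scheme. Hence $X_w$ is lci if and only if $X_{\hat w}$ is, and \cite[Theorem 1.1]{UW} applies.
\end{proof}

\begin{example}\label{ex:perp}
In type $D_5$, let the left half of the diagram have heights $3,2,5,4,1$ above $o$. Then $X_w=\{F_2\perp E_2\}$. The diagram is standard and $\hat w=(8,7,10,9,6,5,4,3,2,1)$, so $X_w$ is lci.\qed
\end{example}

\begin{proposition}\label{prop:thin}
Suppose $w$ has a thin diagram with $\cU=\{t\}$, and let $\pi=\pi(w)$.
\begin{enumerate}
\item In type B, $X_w$ is lci if and only if $X_\pi$ is.
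\item In type D, $X_w$ is lci if and only if $X_\pi$ is lci on the open set $F_1\ne E_1$. In that case, every occurrence in $\pi$ of a pattern from \eqref{eq:six} is a $35142$ or a $351624$ with $t$ as its $3$ and $\bar t$ as its $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We compare the locus $\dim(F_n\cap E_n)\ge n-1$ with the flag variety of $E_n\oplus\CC$. On both, the Schubert cells are determined by the numbers $\dim(F_p\cap E_q)$ with $p,q\le n$. This matches $w$ with the rotation of $\pi$ by a half turn. Duality of flags undoes the rotation and exchanges the conditions $F_n\ne E_n$ and $F_1\ne E_1$.

In type B, near $B/B$, the space $F_n$ consists of the vectors $x+f(x)e_0-\frac12f(x)f$ with $x\in E_n$. Here $f\in E_n^*$ is arbitrary and $\CC^m=E_n\oplus\CC e_0\oplus E_n^*$. Projection to $E_n\oplus\CC e_0$ is a local isomorphism that preserves the numbers above. This proves (1).

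In type D, a flag amounts to a hyperplane $H=F_n\cap E_n$ of $E_n$, which determines $F_n$, together with a flag in $F_n\supset H$. A flag in $E_n\oplus\CC$ with $F_n\ne E_n$ amounts to the same data, except that $F_n$ varies in an affine line. After trivializing the pair $H\subset F_n$ locally, the two spaces and their cells differ only by a factor $\CC$. This proves the first assertion of (2).

Now suppose $X_w$ is lci. An occurrence that omits $t$ or $\bar t$ lies in a half of the diagram, which is lci by Lemma~\ref{lem:restrict}. So every occurrence uses both points. It then defines a thin subdiagram, which is lci by Lemma~\ref{lem:delete}. By \cite[Proposition 5.1]{UW}, the varieties indexed by $53241$, $52341$, $52431$, and $42513$ fail to be lci at $32154$, $21354$, $21543$, and $21435$ respectively. All four points have $F_1\ne E_1$, so these four patterns cannot occur.
\end{proof}

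\section{Necessity}

We say that $w$ {\bf reduces} if $X_w$ is $G/B$, a Cartier divisor in a Schubert variety, or a projective extension. By Proposition~\ref{prop:ops}, it remains to prove that $w$ reduces whenever $X_w$ is lci. We may assume that $G$ is simple. Throughout this section $X_w$ is lci, and $\lambda$ denotes a grading of the diagram under discussion.

\subsection{Two obstructions}

\begin{lemma}\label{lem:six}
In type D, no subdiagram on four letters has as its inversions six covers of $w$ of the form $\pm x_i-t$ with $1\le i\le3$, or of the form $-x_i-x_j$ with $1\le i<j\le4$.
\end{lemma}

\begin{proof}
The subdiagram would be lci by Lemma~\ref{lem:restrict}. The first has a thin diagram with $\pi=52341$, contrary to Proposition~\ref{prop:thin}. The second is its image under triality.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $t,t'\in\cU$ be distinct, and let $y,z\in\cK$. Suppose $y$ is above $t$ and $t'$ and left of at least one of $\bar t,\bar t'$. Suppose $z$ is right of $\bar t$ and $\bar t'$ and below at least one of $t,t'$. This is impossible in type B. It is impossible in type D if $t,t'\to\pm x$ for some point $x$, or if $y\to\bar t,\bar t'$ and $t,t'\to z$.
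\end{lemma}

\begin{proof}
By Lemma~\ref{lem:delete}, we may pass to the subdiagram on $t,t',y,z$. In type D we also keep the point $x$ in the innermost column with $t,t'\to\pm x$, if there is one. Let $\Psi$ be the subsystem on the letters other than $y$ and $z$.

First suppose that $y\to\bar t,\bar t'$ and $t,t'\to z$. If $t\to t'$, consider the pattern on the long roots in $t,t',y,z$, which has type $D_4$. Its covers are $t\to\pm t'$, $t'\to z$, $y\to\bar t'$, and $y\to z$. The first two are smooth by Lemma~\ref{lem:pieces}(1) applied to $\Psi$, and the others by Lemma~\ref{lem:split}. So the pattern has a grading. The first two covers force $\lambda(t')=0$, and the others force $\lambda(t')=-\frac12$, a contradiction.

If instead $t$ and $t'$ are incomparable, and we are in type D with no point $x$, then Lemma~\ref{lem:six} applies to $t,t',y,\bar z$. Otherwise, exchange the rows of $t$ and $t'$. The new northwest point lies on a single cover, so our variety is a Cartier divisor in the new one. That one is then lci, which we have just excluded.

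In the remaining case we may transpose and assume that $y\to\bar t$ and $y\not\to\bar t'$. Then $y\to\bar t$ and $y\to z$ are covers, so $\lambda(z)=\lambda(\bar t)$. There is also a cover $u\to z$ with $u\in\{t,t',\pm x\}$. If $t\to t'$, then $\lambda(u)<\lambda(\bar t')<\lambda(\bar t)$, a contradiction. So $t$ and $t'$ are incomparable.

Take $\Phi'=\{\pm(z-y)\}\cup\Psi$. The covers of this pattern are covers of our diagram, and
\[
Y'\cong\PP^1\times\{F_1\perp E_1\},
\]
where the flags lie in a quadratic space $V$ of dimension five or six. Let $\chi$ be the coset of $y-t$. Its only negative root is $y-\bar t$. We have $\fg^\chi=\CC^2\otimes V$, $\fb'^\chi=\ell\otimes F_1$, and $\fb''^\chi=\ell_0\otimes E$. Here $\ell$ is the tautological line on $\PP^1$, $\ell_0$ is a fixed line, and $E\supseteq E_1$ is a fixed isotropic subspace. The zero scheme in Lemma~\ref{lem:pieces}(2) is the smooth variety $\{\ell=\ell_0,\ F_1\subseteq E\}$. But $Y'$ is singular where $F_1=E_1$, a contradiction.
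\end{proof}

\subsection{Diamonds}

In this subsection the type is A or D. A {\bf diamond} is a quadruple $(t,b,a,s)$ of points, no two opposite, such that $a$ is northeast of $b$ and
\[
t\to a,\qquad t\to b,\qquad a\to s,\qquad b\to s
\]
are smooth inversions. We call these its edges. A predecessor or successor of both $a$ and $b$ is called {\bf common}.

Let $\beta=a-b$. By (L), there is a function $\kappa$ on the points other than $\pm a,\pm b$, odd in type D, with $\kappa(x')-\kappa(x)=d_\beta(x'-x)$ for each inversion $x\to x'$ between them. Lemma~\ref{lem:split} gives $\kappa(s)=\kappa(t)+1$. Put $\kappa(b)=\kappa(t)$ and $\kappa(a)=\kappa(s)$, so that $\kappa(\beta)=1$. For an inversion $\gamma$ let
\[
e(\gamma)=\kappa(\gamma)-\nu(\gamma).
\]
Then $e$ vanishes on the edges. In order to apply Lemma~\ref{lem:cartier}, we want $e\ge0$, with equality on covers.

Let $x\to u\to x'$, where $u\in\{a,b\}$, neither $x$ nor $x'$ is among $\pm a,\pm b$, and $x'\neq\bar x$. The root $\beta$ splits this sum exactly when $x$ and $x'$ are both common. If at least one of them is common, Lemma~\ref{lem:split} therefore says that
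\begin{equation}\label{eq:rule}
e(u-x)+e(x'-u)\ge0,\quad\text{with equality if both inversions are smooth.}
\end{equation}
Take $x=t$ or $x'=s$ in \eqref{eq:rule}. We find that $e\ge0$, with equality on smooth inversions, except possibly on the inversions among
\[
-a-t,\quad -b-t,\quad a+s,\quad b+s,\quad \pm(a+b).
\]
We call these {\bf special}. There are none in type A.

A point $x\in[t,s]$ that is not among $\pm t,\pm b,\pm a,\pm s$ is common. Indeed, if $x$ were incomparable with $a$, say, then $\pm(x-a)$ would split $t\to a\to s$ but not $t\to b\to s$, contrary to Lemma~\ref{lem:split}. So $\beta$ is a sum of two coinversions only if $\bar t$ or $\bar s$ lies in the rectangle spanned by $b$ and $a$. In particular, Lemma~\ref{lem:cartier} gives the following.

\begin{lemma}\label{lem:easy}
If a diamond has no special inversions, and neither $\bar t$ nor $\bar s$ lies in the rectangle spanned by $b$ and $a$, then $X_w$ is a Cartier divisor in $X_{ws_\beta}$. This applies to every diamond in type A.
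\end{lemma}

\begin{proposition}\label{prop:diamond}
In type D, if there is a diamond, then $X_w$ is a Cartier divisor in a Schubert variety.
\end{proposition}

\begin{proof}
Choose a diamond for which $[t,s]$ is as narrow as possible. A common point in $[t,s]$ other than $\bar t,\bar s$ could replace $t$ or $s$. So $[t,s]$ contains only points among $\pm t,\pm b,\pm a,\pm s$.

Put $\theta=-\kappa(t)-\kappa(s)$. Whenever these roots are inversions, $e(\mp(a+b))=\pm\theta$. If $\bar t$ is a common successor, then $e(-a-t)=e(-b-t)=\theta$. If $\bar s$ is a common predecessor, then $e(a+s)=e(b+s)=-\theta$. Replacing the diamond by its opposite if necessary, we may assume that $t$ is above $\bar s$.

\smallskip\noindent\emph{Case 1: $t\to\bar s$.}
Here $\theta=d_\beta(\bar s-t)\ge0$. The point $\bar t$ is a common successor, and $a\to\bar t$ and $b\to\bar t$ are not covers.

If $\bar s$ is a common predecessor, then $t\to\bar s$ is smooth, so $\theta=0$ and Lemma~\ref{lem:cartier} applies.

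Suppose $\bar s$ precedes just one of $a,b$. The argument is symmetric, so say $\bar s\to a$. Then $\lambda(s-t)\ge3$, so an edge at $b$ is not a cover. Only $\bar a$ can be responsible, and $\bar a\to b$ would give $\bar s\to b$. Hence $b\to\bar a\to s$, and $t,b,\bar s,\bar a$ form a narrower diamond, a contradiction.

Suppose $\bar s$ precedes neither. Then the four edges are covers, so $\lambda(a+b)=\lambda(t+s)$. If $\bar s$ were in the rectangle spanned by $b$ and $a$, then $t\to\bar s$ would be a cover. So would $b\to\bar a$, and $(t,b,\bar s,\bar a)$ would be a narrower diamond. The only special inversion left to consider is $-a-b$. If it is a cover, then so is $t\to\bar s$, and $\theta=0$. So Lemma~\ref{lem:cartier} applies.

\smallskip
From now on $\bar s$ is southwest of $t$, so $\bar t$ and $\bar s$ lie outside $[t,s]$. For $u\in\{a,b\}$, we have $u\to\bar t$ exactly when $u$ is left of $\bar t$, and $\bar s\to u$ exactly when $u$ is below $\bar s$. If neither relation holds for $b$, there are no special inversions and we are done. We will not use the minimality of the width again.

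\smallskip\noindent\emph{Case 2: $\bar s\to b\to\bar t$.}
The coinversion $t+s$ splits $t\to b\to s$, hence also $t\to a\to s$. Thus $\bar s$ and $\bar t$ are common. The inversions joining them to $a$ and $b$ are smooth by Lemma~\ref{lem:split}. If $\theta=0$ we are done.

Call a point \emph{new} if it is not among $\pm t,\pm b,\pm a,\pm s$. Suppose $x\to u$ for a new point $x$ and some $u\in\{\pm a,\pm b\}$, and choose these with $\lambda(u-x)$ minimal. If $t$ and $\bar s$ both lie in $[x,u]$, then $x\to t$ and $x\to\bar s$ are covers, so $\kappa(t)=\kappa(\bar s)$. Otherwise $x\to u$ is smooth. We then apply \eqref{eq:rule} to this inversion twice, pairing it with $s$ and $\bar t$ if $u\in\{a,b\}$, and with $t$ and $\bar s$ if $\bar u\in\{a,b\}$. Either way, $\theta=0$.

So suppose no new point is comparable with any of $\pm a,\pm b$. A new point of $\cU$ would then lie in the rectangle spanned by $\pm b$, hence in $[t,s]$. So all new points lie in $\pm\cK$. Among covers that do not involve $\pm a,\pm b$, one crossing the horizontal axis has the form $y\to s$ or $y\to\bar t$, and one crossing the vertical axis has the form $t\to z$ or $\bar s\to z$, with $y,z\in\cK$. Since $\lambda(t),\lambda(\bar s)\le-1$, we would have $\lambda(z)\le0\le\lambda(y)$. But $y$ and $z$ lie outside $[t,s]$, which forces $y\to z$. So one of the axes is not crossed by such a cover. Replace $\kappa$, on the points other than $\pm a,\pm b$, by the function equal to $-\frac12$ on the side of that axis containing $t$ and to $\frac12$ on the other side. With $\kappa(b)=-\frac12$ and $\kappa(a)=\frac12$, it satisfies Lemma~\ref{lem:cartier}.

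\smallskip\noindent\emph{Case 3: exactly one of $b\to\bar t$ and $\bar s\to b$ holds.}
After transposing, we may assume it is the first. Then $[t,s]$ contains only $a$ and $b$, so the edges are covers. Let $R=[t,\bar t]$. It contains $b$, it lies left of $s$, and its points other than $a,b$ lie below $s$. The special inversions are $b\to\bar t$ and possibly $a\to\bar t$ and $a\to\bar b$. The function $e$ has the same value $e_0$ on all of them, namely
\[
e_0=-2\kappa(t)\ \text{ if }a\notin R,\qquad e_0=-2\kappa(t)-1\ \text{ if }a\in R.
\]

\emph{Step 1.} Suppose $R$ contains a point $x\ne\pm a,\pm b$. Then $\kappa(t)\le\pm\kappa(x)$. We show that $e_0\ge0$, with equality if some special inversion is a cover.

If $a\notin R$, the inequality is immediate. If also $b\to\bar t$ is a cover, then $\lambda(t)=-1$, so $t\to\pm x$ are covers and $e_0=0$.

If $a\in R$ and we can choose $x$ with $a\to x$, then $x$ is common. So $\kappa(x)\ge\kappa(t)+1$, and $e_0\ge0$. Only $a\to\bar b$ can be a special cover. If it is one, then $\lambda(t)=-\frac32$, so $a\to x$ and $t\to\bar x$ are covers and $e_0=0$.

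Finally, suppose $a\in R$ and no choice of $x$ succeeds $a$. If $a\to\bar b$, this is a cover, and we may choose $x$ with $\lambda(x)=\lambda(b)=-\frac12$. Then $x$ is southwest of $b$, so $\bar x$ is right of $\bar b$ and $a\to\bar x$, a contradiction. Otherwise $a\to\bar t$ is a cover, and $t,a,b,x$ contradict Lemma~\ref{lem:six}.

\emph{Step 2.} We may now assume that $e_0\ne0$ and that $R$ has no points besides $\pm a,\pm b$. Each special inversion is then a cover, or in just one way a sum of two covers, so it is smooth. We claim that $t$ is the only predecessor of each $u\in\{a,b\}\cap R$.

If not, choose a cover $x\to u$ with $x\ne t$ or, failing that, a cover $x\to t$. Then $x\to u$ is smooth and not special. By \eqref{eq:rule} for $x\to u\to\bar t$, neither $x$ nor $\bar t$ is common. So $a\notin R$, $x\to b$ is a cover, and $x$ is below $a$ and left of $t$. Also $a$ is right of $\bar x$. Otherwise $\beta$ would split $t\to a\to\bar x$ but not $x\to b\to\bar t$, although the two sums are equal.

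We have $\lambda(x)=\lambda(t)=\lambda(\bar s)=-1$. In the subdiagram on $x,t,b,a,s$, the inversions of degree $2$ are $x\to s$, $t\to s$, and $x\to\bar t$, and all pass through $b$. So this subdiagram is lci by Lemma~\ref{lem:restrict}. Draw it with $b$ in the left half and $s$ in the top half. It is then standard, and $x,t,\bar b,a,s$ give an occurrence of $35142$ in the associated permutation. This contradicts Proposition~\ref{prop:standard} and proves the claim.

It follows that a root which is the sum of a special inversion and another inversion is special. Let $\sigma$ be $1$ on the special covers and $0$ on the other covers. Suppose $\sigma$ extends linearly. Then it is $1$ on the special inversions, $0$ on the other inversions, and $0$ on $\beta$. So $\kappa-e_0\sigma$ satisfies Lemma~\ref{lem:cartier}.

\emph{Step 3.} We check the hypothesis of Lemma~\ref{lem:squares} for $\sigma$. Let $\gamma_1+\gamma_3=\gamma_2+\gamma_4$ with $\gamma_1$ special. The sum is not a root, as it would be a special inversion with two decompositions. If the sum is twice a point, then the four covers are $\pm a-t$ and $\pm b-t$, and $\sigma$ respects the relation. Otherwise the covers join two incomparable points to two others, no two of the four being opposite.

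Suppose $\gamma_1$ is $a\to\bar b$. The other covers are $f\to\bar g$, $a\to\bar g$, and $b\to\bar f$, where $a,b,f,g$ all have degree $-\frac12$. None of them is special, so $e_0+1$ is the number of common successors among $\bar f$ and $\bar g$. If both are common, we contradict Lemma~\ref{lem:six}. If $\bar f$ is not common, then $f$ is right of $\bar a$, hence northeast of $b$. So $f\to s$ is a cover, $\kappa(\bar g)=\kappa(s)$, and $\bar g$ is common. This gives $e_0=0$, a contradiction.

Suppose $\gamma_1$ is $u\to\bar t$. The other covers are $x\to x'$, $u\to x'$, and $x\to\bar t$, where $a,b,x$ have degree $0$. If $x\in\{a,b\}$, then $\sigma$ respects the relation.

If $x\neq\pm a,\pm b$, then $x\notin R$ and $\kappa(\bar t)=\kappa(x)=\kappa(x')$. There are two possibilities.
\begin{itemize}
\item The point $x$ is above $t$. Then $a$ is left of $x$, so $a\in R$. Also $x\to s$ is a cover, so $\kappa(\bar t)=\kappa(s)$ and $e_0=0$.
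\item The point $x$ is left of $t$. Let $u_0$ be the rightmost point of $\{a,b\}\cap R$. Then $\bar x$ is above $u_0$, and hence so is $\bar x'$. By Step 2, $\bar x'$ is right of $u_0$, so $x'$ is left of $\bar u_0$. As $\bar a$ is left of $b$, this forces $a\notin R$. Then $x'$ is not common, so $\kappa(\bar t)=\kappa(t)$ and $e_0=0$.
\end{itemize}
Both contradict our assumption.

By Step 2, the only remaining possibility is that $u=b$, $x=\bar a$, and $a\notin R$. Put $z=\bar x'$. Then $z\to a$ and $z\to\bar b$ are covers, and $z$ is right of $b$. The subdiagram on $t,b,z,s$ has covers $t\to\pm b$, $z\to\bar b$, $b\to s$, and $z\to s$, so it has no grading. By Lemma~\ref{lem:restrict}, $z\to s$ is not smooth. So $z\to a\to s$ is split, and there is a diamond $(z,a,a',s)$ with $a'$ above $t$. Its middle points lie in $\cK$, right of $\bar z$ and above $\bar s$. Lemma~\ref{lem:easy} applies to this diamond and finishes the proof.
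\end{proof}

\subsection{Permutations, standard diagrams, and thin diagrams}

By Lemma~\ref{lem:split}, an occurrence of $4231$ in an lci permutation gives an inversion that is not smooth, and a minimal such inversion gives a diamond.

\begin{lemma}\label{lem:perm}
Let $\pi$ be a permutation with highest point $y$, rightmost point $z$, leftmost point $t$, and lowest point $r$. Assume either that $X_\pi$ is lci, or that all of the following hold: $\pi$ avoids $42513$; no $4231$ uses $y$ or $z$; and every $35142$ and $351624$ has $t$ as its $3$ and $r$ as its $1$. Then one of the following is true.
\begin{enumerate}
\item $X_\pi$ is a Cartier divisor in the Schubert variety obtained by exchanging the rows of two points other than $r$.
\item The points above $z$ form a chain.
\item The point $r$ is left of $y$, and the points right of $y$ form a chain.
\item $X_\pi$ is not lci, and the points below $t$ other than $r$ form a chain.
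\end{enumerate}
\end{lemma}

\begin{proof}
If $X_\pi$ is lci and $\pi$ contains $4231$, then Lemma~\ref{lem:easy} gives (1). So we may assume the second set of hypotheses. We will obtain (1) by an exchange after which one of the two new points lies on a single cover. Its indicator function, up to sign, is the required weight.

The points in the closed rectangle spanned by $y$ and $z$ form a chain $C$. Let $L$ be the set of points left of $y$ and above $z$, and $M$ the set of points right of $y$ and below $z$. If $L$ is empty, then (2) holds. Otherwise let $b$ be its rightmost point and $a$ the lowest point of $C$ above $b$. Let $S$ be the set of points below $z$ in the columns between $b$ and $a$. The points $a$ and $b$ have no common predecessor, since it would complete a $4231$ with $z$. So if $S$ is empty, exchanging $b$ and $a$ gives (1).

Let $s\in S$. If $M$ is empty, then (3) holds. Otherwise let $b'$ be its highest point and $a'$ the leftmost point of $C$ right of $b'$. Let $S'$ be the set of points left of $y$ in the rows between $b'$ and $a'$. If $S'$ is empty, exchanging $b'$ and $a'$ gives (1), provided that $b'\ne r$. If we had $b'=r$, every point left of $r$ would be above $a'$. Then $a$, and with it $s$, would be left of $r$. This is impossible since $s$ is below $z$.

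So let $s'\in S'$. If $s$ is right of $y$, then $b,y,s,a,z$ is a $35142$, so $b=t$ and $s=r$. Any other point $x$ left of $y$ would make $t,x,y,r,z$ a $42513$. Hence $s'=t$. Now $t,y,b',a',z$ is a $35142$, so $M=\{r\}$. Thus $C$ contains all points other than $t$ and $r$, and (4) holds. By symmetry the same is true if $s'$ is above $z$.

We may therefore assume that every $s\in S$ is left of $y$ and every $s'\in S'$ is below $z$. Since $\pi$ avoids $42513$, $s$ is below $b'$ and $s'$ is left of $b$. So $s',b,s,y,b',z$ is a $351624$, whence $S=\{r\}$ and $S'=\{t\}$. A point $x\ne r$ below $t$ and left of $y$ would make $t,x,b,r,b'$ a $42513$. So the points below $t$ other than $r$ form the set $M$. If $M$ is a chain, then (4) holds.

Otherwise let $b_1$ be the highest point of $M$ with a point of $M$ to its northeast, and let $a_1$ be the leftmost such point. No point left of $a_1$ lies in a row between them. They have no common successor, since it would complete a $4231$ with $y$. A point $x$ above $a_1$ in a column between them would lie in $C$, and $t,y,b_1,x,a_1$ would be a $35142$ not using $r$. So exchanging $b_1$ and $a_1$ gives (1).
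\end{proof}

\begin{proposition}\label{prop:reduce}
If the type is A, or if $w$ has a diagram that is standard or has $\#\cU\le1$, then $w$ reduces.
\end{proposition}

\begin{proof}
Suppose the $k$ points above the rightmost point of a diagram form a chain and, in types B and D, that this point is in the top half. Then $F_{m-1}$ ranges over a projective space $\PP^k$. Since the top $k+1$ rows are decreasing, $X_w$ is stable under a subgroup of type $A_k$ that acts transitively on $\PP^k$. So $X_w$ is a projective extension. The same holds under the transposed condition. With Lemma~\ref{lem:perm}, this settles type A.

If $\cU$ is empty, then $F_n=E_n$ on $X_w$, which is a projective extension over a point.

Suppose the diagram is standard, and let $\pi$ consist of its top half and $o$. This is a pattern of $\hat w$, so it is lci by Proposition~\ref{prop:standard}. Apply Lemma~\ref{lem:perm}, with $r=o$. In cases (2) and (3) the first paragraph applies, unless $z=o$, and then $X_w=G/B$. In case (1), make the same exchange in $w$ to get $v$, with new cover $p\to q$. Normalize the weight $\kappa$ so that $\kappa(o)=0$, and extend it to an odd function.

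In type B, the covers of $v$ outside its top half are the $u\to\bar u$ for which $u\to o$ is a cover, and $\kappa$ vanishes on these. In type D, the diagram of $v$ is still standard. Otherwise $p$ would be in the column of $c$, and some $x\in\cU$ would lie in a row between $p$ and $q$. This would give $\kappa(p)=\kappa(o)=\kappa(x)=\kappa(q)$, which is false. Let $c$ now denote the last point of $\cU$ in $v$; note that $c\neq q$. The covers outside the top half are the $u\to\bar c$ for which $u\to c$ is a cover, and $\kappa(u)=\kappa(c)=0$. In both types, $X_w$ is a Cartier divisor in $X_v$.

Suppose the diagram is thin, and let $\pi=\pi(w)$. If $X_\pi$ is not lci, then the type is D, and by Proposition~\ref{prop:diamond} we may assume there is no diamond. By Lemma~\ref{lem:split}, neither half then contains $4231$, so every $4231$ in $\pi$ begins with $t$ and ends with $\bar t$. By Proposition~\ref{prop:thin}, some $35142$ or $351624$ uses $t$ and $\bar t$, so $y\ne t$ and $z\ne\bar t$. Hence Lemma~\ref{lem:perm} applies, with $r=\bar t$, whether or not $X_\pi$ is lci.

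The covers of a thin diagram are those of $\pi$, except that $t\to\bar t$ is omitted in type D. So in case (1) we make the same exchange and normalize the weight to take opposite values at the leftmost and lowest points. In cases (2) and (3) the first paragraph applies, unless $\pi$ is a chain. Then $X_w$ is the bundle of all flags in $F_n$, and $F_n$ ranges over $\PP^n$ in type B and $\PP^{n-1}$ in type D. In case (4), the type is D and the hyperplane $F_n\cap E_n$ ranges over a projective space. The rows from $t$ down to the horizontal axis are decreasing, so the stabilizer of $X_w$ acts transitively on this space. Thus $X_w$ is again a projective extension.
\end{proof}

\subsection{Type D}

With Propositions~\ref{prop:diamond} and \ref{prop:reduce}, the next result proves Theorem~\ref{thm:main} in type D.

\begin{proposition}
In type D, if there is no diamond, then some diagram of $w$ or $w^{-1}$ is standard or has $\#\cU\le1$.
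\end{proposition}

\begin{proof}
Choose the diagram in which $\cK$ has a point $c$ in a middle column and a point $c'$ in a middle row. Assume $\#\cU\ge2$. Every inversion within a half of the diagram is smooth, since a minimal exception would give a diamond.

We first show that, after transposing if necessary, $t\to\pm c$ for all $t\in\cU$. This is clear if $c=c'$, so suppose $c\to c'$. Let $i_t$ be $1$ if $t\to c$ and $0$ otherwise. Let $j_t$ be $1$ if $c'\to\bar t$ and $0$ otherwise. Take distinct $t,t'\in\cU$. If $i_t=j_t=1$, then $(t,\bar c',c,\bar t')$ is a diamond, so this does not occur.

We claim that $(i_t,j_t)=(i_{t'},j_{t'})$. If $t\to t'$ and $i_t\ne i_{t'}$, then $(t,t',c,c')$ is a diamond, and symmetrically for $j$. Suppose $t$ and $t'$ are incomparable and the four numbers are not all zero. Then $t\to\bar t'$ is not a cover of the subdiagram on $t,t',c,c'$. So each of its covers lies in a half, and it has a grading by Lemma~\ref{lem:restrict}. For this grading, $\lambda(t)=\lambda(c)-i_t$ and $\lambda(\bar t)=\lambda(c')+j_t$. Hence
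\[
i_t-j_t=\lambda(c)+\lambda(c')=i_{t'}-j_{t'},
\]
which proves the claim. The common value is not $(0,0)$, by Lemma~\ref{lem:cross} with $y=c$ and $z=c'$. After transposing it is $(1,0)$, as required.

Next, no point $y\ne c$ is both near and low. Suppose $t\to y\to\bar t'$ with $t,t'\in\cU$. If $t\ne t'$, then $(t,\bar c,y,\bar t')$ is a diamond. So every $u\in\cU$ other than $t$ is below $y$ and right of $\bar y$. The subdiagram on $t,u,c,y$ is lci by Lemma~\ref{lem:delete}. Its covers include $t\to u\to\pm c$ and $t\to y\to\bar t$. These force $\lambda(t)=-2$ and $\lambda(t)=-1$ respectively, a contradiction.

If $c$ is the only near point, exchanging the middle columns gives a standard diagram. If $c=c'$ is the only low point, the same holds after transposing. Otherwise there are a near point $y\ne c$ and a low point $z\ne c$. As $y$ is not low and $z$ is not near, this contradicts Lemma~\ref{lem:cross} with $x=c$.
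\end{proof}

\subsection{Type B}

\begin{lemma}\label{lem:B}
In type B, suppose $\#\cU\ge2$. After transposing if necessary, either the diagram is standard, or it has exactly one near point $y$. In the latter case one of the following holds.
\begin{enumerate}
\item The point $y$ is below all of $\cU$ and left of all of $\bar\cU$.
\item As in (1), except that one point $\bar b\in\bar\cU$ is left of $y$.
\item As in (1), except that one point $b\in\cU$ is below $y$.
\end{enumerate}
In (2) and (3), $b$ is a successor of all the other points of $\cU$.
\end{lemma}

\begin{proof}
We pass freely to subdiagrams by Lemma~\ref{lem:delete}. Each $y\in\cK$ is a short coinversion. By (L), $d_y$ is linear on the long inversions not involving $\pm y$. It vanishes on those lying in a half, by Lemma~\ref{lem:pieces}(1). If $t\to y\to\bar t'$ for distinct $t,t'\in\cU$, then $d_y(-t-t')\ge1$ by Lemma~\ref{lem:split}.

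Consider a subdiagram on $t,b\in\cU$ and $y\in\cK$, in which $t$ is above $y$, $b$ is below $y$, and $y$ is near. Then $b\to\bar b$ is a cover, so $\lambda(b)=-\frac12$. We claim that $t\to b$ and $y\to\bar b$. If $t\to b$ and $y\not\to\bar b$, the covers $t\to b$ and $t\to y\to\bar t$ admit no grading. If $b$ is left of $t$, the covers $t\to y\to\bar b$ give $\lambda(t)=-\frac32$, and yet $t\to\bar t$ or $y\to\bar t$ is a cover. This proves the claim.

Now let $y$ be near and low, and suppose some $b\in\cU$ is below $y$. By the claim, the leftmost point of $\cU$ is above $y$. Applying the claim again, $y\to\bar b$, and $t\to b$ for every $t\in\cU$ above $y$. Suppose a second point $b'\in\cU$ were below $y$. In the subdiagram on $t,b,b',y$ we would have
\[
1\le d_y(-t-b')=d_y(b-t)+d_y(-b-b')=0,
\]
where the last term vanishes by Lemma~\ref{lem:pieces}(1) for the $B_2$ on $b,b'$. So $y$ is as in (3). By transposing, we see that every near and low point is as in (1), (2), or (3).

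Suppose $y_1$ and $y_2$ are two such points. Choose distinct $t,t'\in\cU$ that include the highest and the leftmost point of $\cU$. Each $y_i$ lies in $[t,\bar t']$ or $[t',\bar t]$. So $d_{y_2}(-t-t')\ge1$. But $y_1$ expresses $-t-t'$ as a sum of two inversions lying in halves, a contradiction.

Finally, by Lemma~\ref{lem:cross}, either every near point is low or every low point is near. After transposing, the former holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in type B]
By Proposition~\ref{prop:reduce}, it remains to show that $X_w$ is a Cartier divisor in each case of Lemma~\ref{lem:B}.

In case (1), exchange the adjacent columns of $\bar y$ and $y$. In case (2), exchange the adjacent columns of $\bar b$ and $y$, and their opposites. In the resulting element $v$, the new cover is the only one crossing the horizontal axis. The weight equal to $-\frac12$ on the top half therefore cuts out $X_w$ in $X_v$.

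In case (3), exchange the rows of $b$ and $y$ to get $v$, with new cover $p\to q$. The only cover of $v$ crossing the horizontal axis is $q\to\bar p$. It suffices to find an integer function on the top half of $v$ that increases by $1$ along $p\to q$ and is constant along the other covers. We then shift it to take the value $-\frac12$ at $p$ and extend it to an odd function.

If $b$ and $y$ have no common successor in the top half, take the indicator function of $q$. Otherwise choose a first such successor $s$, and a cover $t\to b$. Then $t\to y$ and $b\to s$ are covers, and the grading shows that $y\to s$ is one too. So $(t,b,y,s)$ is a diamond of the top half of $w$. That half is lci by Lemma~\ref{lem:restrict}, and Lemma~\ref{lem:easy} provides the function.
\end{proof}

\section{Remarks and applications}

\subsection{Deciding the lci property}

Whether $X_w$ is a Cartier divisor in $X_{ws_\beta}$ is a linear problem on the covers of $ws_\beta$. The projective extensions that we need are those in Proposition~\ref{prop:reduce}, and each is recognized by checking that a set of points is a chain. Given $w$, apply any available step, passing to the larger Schubert variety or to the fibre, and repeat. By Proposition~\ref{prop:ops} the choices do not matter. The variety $X_w$ is lci if and only if the process reaches a flag variety. In rank $n$ it stops after $O(n^3)$ steps.

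\subsection{Patterns}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
In (1), necessity is Lemma~\ref{lem:delete}. Conversely, suppose all subdiagrams with at most nine letters are lci. If $\#\cU\le1$, then $X_w$ is lci by \cite[Theorem 1.1]{UW} and Proposition~\ref{prop:thin}.

Otherwise the conclusion of Lemma~\ref{lem:B} holds, since each configuration excluded in its proof has at most five letters. The halves of the diagram avoid \eqref{eq:six}. The exchanges in the last proof turn cases (2) and (3) into case (1), and case (1) into a standard diagram. They require only that the top half be lci. So at most two Cartier steps lead from $w$ to a standard $v$, and they move only $\pm y$ and $\pm b$.

Suppose $\hat v$ contains one of the patterns \eqref{eq:six}. Keep the letters in the columns of an occurrence. If $w\neq v$, also keep $y$ and two points of $\cU$, including $b$ if it is defined. This subdiagram of $w$ has at most nine letters, and the same steps lead from it to a standard diagram that is not lci. This is a contradiction. So $X_v$ is lci, and hence so is $X_w$.

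For (2), use the simple roots $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i\le4$ and $\alpha_5=\epsilon_4+\epsilon_5$, and let $w=w_0s_3s_5$. The fundamental weight $\omega_5$ cuts out $X_{w_0s_5}$ in $G/B$, and $X_w$ in $X_{w_0s_5}$. So $X_w$ is lci. Its coinversions are $\epsilon_4+\epsilon_5$ and $\epsilon_3+\epsilon_5$. On the $A_4$ subsystem with simple roots
\[
\epsilon_1-\epsilon_3,\quad\epsilon_3-\epsilon_4,\quad\epsilon_4+\epsilon_5,\quad\epsilon_2-\epsilon_5,
\]
its pattern is therefore $53241$.

Next, delete the innermost letter from Example~\ref{ex:perp}. The remaining points $x_1,\dots,x_4$ of the left half have heights $2,1,4,3$. The covers $x_1\to\pm x_2$ and $x_3\to\pm x_4$ would force $\lambda(x_2)=\lambda(x_4)=0$. But $x_2\to\bar x_4$ is also a cover. So this pattern is not even Gorenstein.
\end{proof}

\section{Questions}

\begin{problem}
Are conditions (1) and (3) of Theorem~\ref{thm:main} equivalent for every semisimple group?
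\end{problem}

Condition (3) implies (1) in every type. The weight attached to a diamond makes sense in any simply laced root system. However, our treatment of the special inversions uses that an $A_3$ subsystem coming from four points lies in only one $D_4$ subsystem, and this fails in type E.

\begin{problem}
What are the minimal non-lci signed patterns in type B?
\end{problem}

We have not tried to optimize the bound of nine letters.

\begin{problem}
Which points of a Schubert variety of type B or D are lci points?
\end{problem}

Our arguments need the normal sheaf to be locally free on all of $X_w$, so they do not apply directly to an open subset.

\end{document}
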